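\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Quantum Oracle Classification with Group Structure -- A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In quantum oracle classification with group structure, an algorithm queries a random member $A$ of a commutative group of functions and tries to compute $f(A)$ for a known homomorphism $f$. Zhandry showed that the best success probability with $q$ queries is given exactly by counting characters, and that parallel queries attain it.

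We give a short, self-contained proof of the full theorem, using only orthogonality of characters and the Cauchy--Schwarz inequality. The lower bound is a one-line estimate for a single amplitude of the final state, summed over all amplitudes. It needs no self-reduction, density matrices, rank method, or simulation of sequential queries by parallel ones.

The same estimate shows that an algorithm gains nothing by choosing $f$ after its queries, or by postselecting. The approach also gives a short proof of Copeland and Pommersheim's extension to non-commutative groups.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many query problems ask for a linear piece of information about an unknown function. Zhandry~\cite{Zha15} gathered them under the name of quantum oracle classification (QOC) with group structure. The oracle $A$ is a random element of a group $\As$ of functions from a set $\Xs$ to a finite commutative group $G$, and the answer is the image of $A$ under a homomorphism $f$. Here are three examples.

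\paragraph{Summation.} All functions are allowed, and $f(A)=\sum_x A(x)$. For $G=\Z_2$ this is parity, which takes $\lceil|\Xs|/2\rceil$ queries~\cite{FGGS98,BBC01}. Meyer and Pommersheim~\cite{MP11} gave an algorithm for cyclic $G$, and Zhandry~\cite{Zha15} found the optimal success probability for every $G$.

\paragraph{Oracle Interrogation.} Here $f(A)$ lists the values of $A$ at more points than there are queries. Van Dam~\cite{vD98} gave an algorithm for binary outputs, and Boneh and Zhandry~\cite{BZ13} settled the problem for arbitrary outputs. For message authentication, it matters that the algorithm may pick the points after making its queries.

\paragraph{Polynomial Interpolation and Extrapolation.} Here $\As$ consists of the polynomials of bounded degree over a finite field. Interpolation asks for the whole polynomial~\cite{CvDHS16,Zha15}. Extrapolation asks only for its value at a point that cannot be queried.

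\subsection{Our Results}

A list of $q$ phase queries multiplies a basis state by $e(A)$, where $e$ is a character of $\As$. Let $m$ be the largest number of such characters that all agree on the kernel of $f$. The main theorem of~\cite{Zha15} says that the optimal success probability is exactly $m/|f(\As)|$. Our contribution is a simpler proof of this theorem, contained in Sections~\ref{sec:alg} and~\ref{sec:lower}.
\begin{itemize}
\item The proof gives the theorem at full strength. It covers every $\As$, $f$ and $q$. The lower bound holds for sequential algorithms on a random oracle, and a parallel algorithm matches it on every oracle.
\item The lower bound holds even when conditioned on the outcome of the final measurement. It therefore covers algorithms that choose $f$ at the end, for which~\cite{Zha15} uses a separate reduction, and also algorithms that postselect (Section~\ref{sec:post}).
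\item With basic representation theory in place of characters, the same steps prove the non-commutative theorem of Copeland and Pommersheim~\cite{CP21} (Section~\ref{sec:noncomm}). The main proof does not depend on this extension.
\end{itemize}

\subsection{Our Techniques}

The difficulty in the lower bound is that many oracles share one answer. If we fix the answer and average over these oracles, the algorithm ends in a mixed state, and we must bound how well many mixed states can be told apart.

We fix the \emph{measurement outcome} instead. Its amplitude is a scalar function $p(A)$, and the posterior distribution of the oracle is proportional to $|p(A)|^2$. The oracles for which the output is correct form a coset of $\ker f$. So we only need to know how much of $\sum_A|p(A)|^2$ can lie on one coset. Now $p$ is a linear combination of the characters above. Restricting to a coset merges the characters that agree on the kernel and leaves the others orthogonal. At most $m$ characters merge at a time, so the mean of $|p|^2$ grows by a factor of at most $m$. This is the whole lower bound.

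The estimate is tight when $p$ is the sum of $m$ characters that merge. This suggests the algorithm: query the uniform superposition of those characters, and measure in the Fourier basis.

\subsection{Related Work}

We know of two earlier proofs of the general theorem. Zhandry's lower bound~\cite{Zha15} first re-randomizes the oracle. It then computes the density matrix for each answer, splits it into pure states whose weights do not depend on the answer, and applies the rank method of~\cite{BZ13} to each piece. His algorithm is analyzed through the square root of a Gram matrix. Copeland and Pommersheim~\cite{CP21} treat all finite groups. They first simulate any sequential algorithm by a parallel one, and then solve the resulting one-query problem in terms of induced representations. Our proof has none of these steps. Like~\cite{CP21}, it also avoids treating $\As/\ker f$ as a complement of $\ker f$ inside $\As$, as is done in~\cite{Zha15}. Such a complement need not exist, as $\Z_4\to\Z_2$ shows.

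The closest precedent for our lower bound is due to Farhi, Goldstone, Gutmann and Sipser~\cite{FGGS99}. For the problem of identifying a Boolean oracle completely, they bound the weight of each amplitude at a \emph{single} oracle and then sum over amplitudes. We follow their scheme, with a coset in place of the single oracle. Tracking amplitudes as functions of the oracle is the polynomial method of Beals et al.~\cite{BBC01}. Belovs~\cite{Bel26} formulates the general principle as \emph{anti-concentration}, and observes for element distinctness that concentration arises when Fourier basis vectors merge. Our estimate is an elementary uncertainty inequality in the spirit of Donoho and Stark~\cite{DS89}, and sorting characters by their restriction to a subgroup is standard in that area (see~\cite{Mes06}).

Our algorithm is the interpolation algorithm of Childs, van Dam, Hung and Shparlinski~\cite{CvDHS16}, run on a single class of characters. Their matching lower bound is a dimension count, and concerns the case where $f$ is injective.

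Thus the individual tools are known. What we add is the observation that one estimate on a coset gives the exact answer for every $f$, which removes the need for the machinery of the earlier proofs.

\section{Preliminaries}
\label{sec:prelim}

A \emph{character} of a finite commutative group $K$ is a homomorphism from $K$ to the complex numbers of modulus $1$. We write $\hat K$ for the set of characters. The one fact we need is orthogonality: $\sum_{k\in K}e(k)\overline{e'(k)}$ equals $|K|$ if $e=e'$, and $0$ otherwise. Equivalently, the \emph{Fourier transform}
\[
\ket{e}\mapsto\frac{1}{\sqrt{|K|}}\sum_{k\in K}\overline{e(k)}\,\ket{k}
\]
is an isometry. Another equivalent form is \emph{Parseval's identity}: for all complex numbers $a_e$,
\[
\frac{1}{|K|}\sum_{k\in K}\Bigl|\sum_{e\in\hat K}a_e\,e(k)\Bigr|^2=\sum_{e\in\hat K}|a_e|^2 .
\]

\paragraph{Quantum query model.} Let $\Xs$ be a non-empty finite set and $G$ a finite commutative group. A query to $A:\Xs\to G$ acts by
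\[
\ket{x,\xi,w}\mapsto\xi(A(x))\,\ket{x,\xi,w},
\]
where $x\in\Xs$, $\xi\in\hat G$, and $w$ labels a workspace of any size.\footnote{The proofs are unchanged if $\Xs$ or the workspace is countably infinite, as long as the group of oracles is finite. Some linear combinations become convergent series, and a finite-dimensional space of functions is closed under limits.} This is the usual query $\ket{x,g,w}\mapsto\ket{x,g+A(x),w}$, written in the Fourier basis of the second register.

A $q$-query algorithm starts in a fixed state and applies $q$ queries, interleaved with unitaries that do not depend on $A$. It then measures all registers, and its output is a function of the outcome $z=(x,\xi,w)$. As usual, the workspace absorbs random coins and intermediate or general measurements. The algorithm is \emph{parallel} if it makes all its queries at once on separate registers.

\section{Oracle Classification With Group Structure}
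\label{sec:def}

Let $\As$ be a group of functions $\Xs\to G$ under pointwise addition. Let $f$ be a homomorphism from $\As$ to any group, and let $\Bs$ be its kernel.

\paragraph{The Group QOC Problem.} An algorithm makes $q$ queries to a uniformly random $A\in\As$, and succeeds if it outputs $f(A)$. Since $f(A)=f(D)$ exactly when $A\in D+\Bs$, the task is to name the coset of $\Bs$ that contains $A$.

\paragraph{Adversarially-chosen $f$.} In this variant a non-empty set $\Hs$ of homomorphisms on $\As$ is given. The algorithm outputs a pair $(f,v)$ with $f\in\Hs$, and succeeds if $v=f(A)$. We return to it in Section~\ref{sec:post}.

\section{The Main Theorem}
\label{sec:theorem}

For $\xv\in\Xs^q$ and $\xiv\in\hat G^q$, define a character of $\As$ by
\[
e_{\xv,\xiv}(A)=\prod_{i=1}^q\xi_i(A(x_i)).
\]
Let $E_q\subseteq\hat\As$ be the set of characters that arise in this way; in particular $E_0=\{1\}$. Partition $E_q$ into \emph{classes}, putting two characters in the same class when they agree on $\Bs$. Let $m$ be the size of a largest class. In the notation of~\cite{Zha15}, $m=\max_e|E_{\As,q,f,e}|$.

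\begin{theorem}[{Zhandry~\cite[Theorem 4.1]{Zha15}}]
\label{thm:main}
Among all $q$-query quantum algorithms for the group QOC problem $(\As,f)$, the largest success probability is
\[
P_{\As,q,f}=\frac{m\,|\Bs|}{|\As|}.
\]
Moreover, there is a parallel algorithm that succeeds with this probability on every $A\in\As$.
\end{theorem}

\subsection{The Algorithm}
\label{sec:alg}

Let $S$ be a class of size $m$. For each $e\in S$, fix one pair $(\xv,\xiv)$ with $e_{\xv,\xiv}=e$, and write $\ket e$ for the basis state $\ket{x_1,\xi_1}\cdots\ket{x_q,\xi_q}$. These $m$ states are orthonormal, and $q$ parallel queries multiply $\ket e$ by $e(A)$. Prepare their uniform superposition, make the queries, and apply the Fourier transform of $\As$:
\[
\frac{1}{\sqrt m}\sum_{e\in S}\ket e
\;\longmapsto\;
\frac{1}{\sqrt m}\sum_{e\in S}e(A)\ket e
\;\longmapsto\;
\frac{1}{\sqrt{m|\As|}}\sum_{D\in\As}\Bigl(\sum_{e\in S}e(A-D)\Bigr)\ket D .
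\]
Measure $D$ and output $f(D)$.

The output is correct for the $|\Bs|$ values of $D$ with $A-D\in\Bs$. For each of these, the $m$ terms $e(A-D)$ are equal and have modulus $1$, so $D$ is observed with probability $m^2/(m|\As|)=m/|\As|$. The success probability is therefore $m|\Bs|/|\As|$ for every $A$.

\subsection{The Lower Bound}
\label{sec:lower}

Consider any $q$-query algorithm. After $t$ queries, each amplitude of its state, as a function of $A\in\As$, lies in the span of $E_t$. Indeed, the amplitudes start out constant. A query multiplies the amplitude of $\ket{x,\xi,w}$ by $\xi(A(x))$, which takes $E_t$ into $E_{t+1}$. The other unitaries only form linear combinations of amplitudes.

Fix an outcome $z$ of the final measurement, and write its amplitude as $p(A)=\sum_{e\in E_q}a_e\,e(A)$. For a class $S$, let $\chi_S$ be the common restriction of its members to $\Bs$. The $\chi_S$ are distinct characters of $\Bs$, and for $D\in\As$ and $B\in\Bs$ we have
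\[
p(D+B)=\sum_{S}\Bigl(\sum_{e\in S}a_e\,e(D)\Bigr)\chi_S(B).
\]
Apply Parseval on $\Bs$, then Cauchy--Schwarz within each class, then Parseval on $\As$:
\[
\frac{1}{|\Bs|}\sum_{B\in\Bs}|p(D+B)|^2
\;=\;\sum_S\Bigl|\sum_{e\in S}a_e\,e(D)\Bigr|^2
\;\le\; m\sum_{e\in E_q}|a_e|^2
\;=\;\frac{m}{|\As|}\sum_{A\in\As}|p(A)|^2 .
\]
The probability that the oracle is $A$ and the outcome is $z$ equals $|p(A)|^2/|\As|$. So multiplying through by $|\Bs|/|\As|$ gives, for $v=f(D)$,
\begin{equation}
\label{eq:key}
\Pr[\text{outcome } z\text{ and } f(A)=v]\;\le\;\frac{m|\Bs|}{|\As|}\,\Pr[\text{outcome } z].
\end{equation}
This holds for every $v$, since the left side is $0$ if $v\notin f(\As)$. Take $v$ to be the algorithm's output on $z$, and sum over $z$. The left sides add up to the success probability, and the right sides to $m|\Bs|/|\As|$. Theorem~\ref{thm:main} follows. \qed

\section{Applications}
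\label{sec:apps}

We first illustrate the theorem on one example, and then draw two further consequences from the proof.

\subsection{Summation}

The following result is from~\cite{Zha15}; see also~\cite{MP11,CP21}. We include it only to show how $m$ is computed.

\begin{theorem}
Let $M=|\Xs|$ and $q<M$. With $q$ queries to a uniformly random $A:\Xs\to G$, the best probability of finding $\sum_xA(x)$ is $k/|G|$, where $k=\min(\lfloor M/(M-q)\rfloor,|G|)$.
\end{theorem}

\begin{proof}
A character of $\As=G^{\Xs}$ is a tuple $\eta\in\hat G^{\Xs}$, and it lies in $E_q$ exactly when at least $M-q$ of its entries are trivial. Two characters agree on $\Bs$ exactly when their ratio factors through the sum, that is, when the ratio is a constant tuple. So the class of $\eta\in E_q$ consists of the tuples $(\eta_x/\xi)_{x\in\Xs}$ for which $\xi\in\hat G$ occurs at least $M-q$ times in $\eta$. There are at most $k$ such $\xi$. There are exactly $k$ if $\eta$ uses $k$ distinct characters, including the trivial one, at least $M-q$ times each. Hence $m=k$, while $|\As|/|\Bs|=|G|$.
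\end{proof}

\subsection{Adversarially-chosen Homomorphisms and Postselection}
\label{sec:post}

Let the algorithm choose $f\in\Hs$ at the end, as in Section~\ref{sec:def}. In addition, let it abort whenever it likes.

\begin{theorem}
\label{thm:post}
For every such $q$-query algorithm, and a uniformly random $A\in\As$,
\[
\Pr[\text{success}]\;\le\;\max_{f\in\Hs}P_{\As,q,f}\cdot\Pr[\text{no abort}].
\]
\end{theorem}

\begin{proof}
Inequality~\eqref{eq:key} holds for every $z$, $f$ and $v$. For each outcome $z$ on which the algorithm does not abort, apply it to the pair $(f,v)$ output on $z$. Then sum over these $z$.
\end{proof}

Equality is attained by fixing the best $f$ in advance and running the algorithm of Section~\ref{sec:alg}. Without aborts, this recovers~\cite[Lemma 3.1]{Zha15}. With aborts, it shows that postselection does not raise the average success probability. In particular, if some $q$-query algorithm never errs and answers with positive probability, then another one finds the answer with certainty.

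\subsection{Non-commutative Groups}
\label{sec:noncomm}

Let $\Gamma$ be a finite group, $H$ a subgroup, and $\pi$ a finite-dimensional unitary representation of $\Gamma$. In \emph{coset identification}~\cite{CP21}, each query applies $\pi(a)$ for a hidden uniformly random $a\in\Gamma$, and the goal is to output $aH$. Let $I$ be the set of irreducible characters that occur in $\rho=\pi^{\otimes q}$. For an irreducible character $\theta$ of $H$, let $n_{\chi,\theta}$ be its multiplicity in $\chi|_H$.

\begin{theorem}[Copeland and Pommersheim~\cite{CP21}]
The largest success probability with $q$ queries is $\max_\theta\lambda_\theta$, where
\[
\lambda_\theta=\frac{|H|}{|\Gamma|\,\theta(1)}\sum_{\chi\in I}\chi(1)\,n_{\chi,\theta}.
\]
A parallel algorithm attains it for every $a$.
\end{theorem}

By Frobenius reciprocity, $\lambda_\theta$ is the fraction of the dimension of the representation induced from $\theta$ that is taken up by irreducibles in $I$. This is the form used in~\cite{CP21}.

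We use two textbook facts about a unitary representation $L$ of a finite group $K$~\cite[Chapter 2, Proposition 6 and Theorem 8]{Ser77}. First, for a class function $c$, the operator $\sum_kc(k)L_k$ acts on an irreducible subrepresentation with character $\theta$ as the scalar $\sum_kc(k)\theta(k)/\theta(1)$. Second, the orthogonal projector onto the $\chi$-isotypic component is $\frac{\chi(1)}{|K|}\sum_k\overline{\chi(k)}L_k$.

\begin{proof}
Let $\Gamma$ act on $\C^\Gamma$ by $(L_ap)(g)=p(a^{-1}g)$, and let $W$ be the sum of the isotypic components for $\chi\in I$. Let $\lambda$ be the maximum of $\sum_{h\in H}|p(h)|^2$ over unit vectors $p\in W$. We show that $\lambda$ is the optimal success probability, and then compute it.

For the algorithm, take a maximizer $p$. Every irreducible in $W$ occurs in $\rho$, so $W$ embeds as a unitary representation in $\rho$ tensored with a large enough workspace. Thus $q$ parallel queries turn $p$ into $L_ap$. Measuring $L_ap$ gives $g$ with probability $|p(a^{-1}g)|^2$, so $gH=aH$ with probability $\lambda$.

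For the lower bound, note that each final amplitude is a linear combination of products of $q$ entries of $\pi(a)$, that is, of entries of $\rho(a)$. Its complex conjugate lies in $W$, because for each $v$ the linear map sending $u$ to the function $g\mapsto\overline{\langle u|\rho(g)|v\rangle}$ intertwines $\rho$ with $L$. Since $W$ is invariant under $L$, each amplitude has at most a fraction $\lambda$ of its squared norm on any left coset of $H$. Summing over outcomes as in Section~\ref{sec:lower} bounds the success probability by $\lambda$.

Finally, the projector onto $W$ is $\Pi=\sum_gc(g)L_g$, where $c=\frac{1}{|\Gamma|}\sum_{\chi\in I}\chi(1)\overline\chi$. Let $R:\C^\Gamma\to\C^H$ be restriction, so that $\lambda=\|R\Pi\|^2=\|R\Pi R^\dagger\|$. Since $RL_gR^\dagger=0$ for $g\notin H$, the operator $R\Pi R^\dagger$ is $\sum_{h\in H}c(h)L_h$ acting on the regular representation of $H$. That representation contains every $\theta$, so the eigenvalues are the numbers $\sum_{h\in H}c(h)\theta(h)/\theta(1)=\lambda_\theta$.
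\end{proof}

\end{document}
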